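\documentclass[12pt,a4paper]{article}
\usepackage{jheppub}

\newcommand{\de}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Re{\,{\rm Re}\,}

\title{Existence and uniqueness of the exact $D^6\cR^4$ couplings in dimensions $3\leq D\leq 6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The $D^6\cR^4$ coupling of type II string theory on a torus obeys a Poisson equation on moduli space, sourced by the square of the $\cR^4$ coupling. The known candidates in dimension $D\leq 6$ are defined by regularizing divergent integrals or lattice sums, and their uniqueness has remained conjectural. We prove that for $D=6,5,4,3$ the equation has exactly one U-duality invariant solution obeying an integrability condition at the cusps, up to the choice of infrared scale when $D\geq 4$. The solution is given by a convergent heat kernel integral, and its existence fixes the anomalous terms in the equation. We derive its weak coupling expansion, which stops at three loops and agrees with string perturbation theory. In $D=3$ the only input is the $\cR^4$ coupling. In $D=6$ the result proves the formula proposed by Pioline, including the triality identity on which it relied. We also evaluate the mean square of the $\cR^4$ coupling over moduli space, and several cubic averages.}

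\begin{document}
\maketitle

\section{Introduction}

Type II string theory on $T^d$ has the moduli space $X=G(\IZ)\backslash G/K$, where $G=E_{d+1}$ and $G(\IZ)$ is the U-duality group in dimension $D=10-d$. The coefficients $\cE^{(d)}_{(0,0)}$ and $\cE^{(d)}_{(1,0)}$ of the $\cR^4$ and $D^4\cR^4$ interactions are Eisenstein series on $X$ \cite{GG,GRV,P10,GMRV}. We consider $4\leq d\leq 7$, and write
\be
\Xi_0=1\ ,\qquad \Xi_1=\Theta=\cE^{(d)}_{(0,0)}\ ,\qquad \Xi_2=\cE^{(d)}_{(1,0)}\ .
\ee
The $D^6\cR^4$ coupling is not an Eisenstein series, since it obeys \cite{GV,GRV,P15}
\be
\label{poisson}
(\Delta-\lambda_d)\,\cE^{(d)}_{(0,1)}=-\Theta^2+B_d\,\Xi_{d-4}\ ,\qquad
\lambda_d=\frac{6(4-d)(d+4)}{8-d}\ .
\ee
The last term reflects logarithmic divergences in supergravity, and is absent for $d=7$.

In $D=6$, Pioline \cite{P15} proposed a solution built from the genus-two modular integral
\be
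\label{KZint}
\cE^{(d,2)}_{(0,1)}=\pi\,{\rm R.N.}\int_{\cF_2}\de\mu_2\,\Gamma_{d,d,2}\,\varphi\ ,
\ee
which computes the two-loop correction on $T^d$ \cite{DG,DGPR,PR}. Here $\Gamma_{d,d,2}$ is the Narain partition function, $\varphi$ is the Kawazumi-Zhang invariant, and R.N. is the renormalization prescription of \cite{PR}. The proposal is
\be
\label{pioline}
\cE^{(4)}_{(0,1)}=\cE^{(5,2)}_{(0,1)}+\cG_4\ ,
\ee
where $\cG_d$ is the regularized Eisenstein series defined in \eqref{defG} below. It has the right perturbative terms provided that $\cE^{(4,2)}_{(0,1)}$ is invariant under triality, which was checked in \cite{P15} on constant terms.

The most complete later treatment is that of Bossard, Kleinschmidt and Pioline \cite{BKP}, building on \cite{BV,BKloops}. They define a candidate for all $D\geq 3$ by dimensional regularization of a two-loop amplitude in exceptional field theory. They match it to \eqref{pioline}, obtain its weak coupling expansion for $D\geq 4$, and compute many of its Fourier coefficients. The analytic continuation in the regulator is inferred there from the form of these expansions. The conclusion that the candidate is the exact coupling is drawn for $D\geq 4$, and depends on an assumption about the remaining cusps and on a conjecture about cusp forms.

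The goal of this work is to solve \eqref{poisson} in all four dimensions without such assumptions. We take U-duality and the Poisson equation as given, and impose the boundary condition
\be
\label{bc}
\cE^{(d)}_{(0,1)}-\cG_d\in\cL_d\ ,\qquad
\cL_4=L^1(X)\ ,\quad \cL_5=\bigcap_{p<2}L^p(X)\ ,\quad \cL_6,\cL_7=L^2(X)\ ,
\ee
with $\cG_7=0$. We prove the following three statements.

\medskip\noindent
{\bf (i)} For $d=7$, the problem \eqref{poisson}, \eqref{bc} has exactly one smooth solution. For $d\leq 6$ it has a solution if and only if
\be
\label{Bvalues}
B_4=40\,\zeta(3)\ ,\qquad B_5=\frac{55}{3}\ ,\qquad B_6=\frac{85}{2\pi}\ ,
\ee
and this solution is unique up to a multiple of $\Xi_{d-4}$, that is, up to the infrared scale.

\medskip\noindent
{\bf (ii)} With the constants $\mu_j,\kappa_j$ of Table \ref{tab}, the solution is
\be
\label{main}
\cE^{(d)}_{(0,1)}=\int_0^\infty\de\tau\,e^{\tau(\Delta-\lambda_d)}
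\Big(\Theta^2-\sum_j\kappa_j\,\Xi_j\Big)
+\sum_{j\neq d-4}\frac{\kappa_j\,\Xi_j}{\lambda_d+\mu_j}+\cG_d\ .
\ee
The integral converges absolutely and exponentially fast at every point of $X$.

\medskip\noindent
{\bf (iii)} At weak coupling $g\equiv g_D\to0$, the constant term of \eqref{main} is
\be
\label{weak}
\begin{split}
g^{-\frac{24}{8-d}}\Big[&\frac23\zeta(3)^2
+g^2\Big(\frac{\zeta(3)}{3}\theta_d+f_d\,\hat\cE_V(\tfrac d2+2)\Big)
+g^4\,\cE^{(d,2)}_{(0,1)}\\
&+g^6\,\frac{4\zeta(6)}{27}\big(\hat\cE_S(3)+\hat\cE_C(3)\big)\Big]
+A_d\,(\Xi_{d-4})_N\log g+\cO(g^\infty)\ ,
\end{split}
\ee
where $A_4=5\zeta(3)$, $A_5=20/9$, $A_6=5/\pi$, and the notation is that of Section \ref{sec_conv}. For $d=7$ the logarithm and $\hat\cE_C$ are absent. For $d\leq6$, each coefficient is understood up to a constant multiple of the term in $\Xi_{d-4}$ with the same power of $g$, which depends on the subtraction scheme. These are the string amplitudes of genus $0$ to $3$ as collected in \cite{P15}.

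\begin{table}
$$
\renewcommand{\arraystretch}{1.7}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
D&G&\lambda_d&\mu_0,\mu_1,\mu_2&\kappa_0&\kappa_1&\kappa_2\\ \hline
6&Spin(5,5)&0&0&\frac{70}{3}\zeta(3)&&\\
5&E_{6(6)}&-18&0,\,18&\frac{16\pi^2\xi(3)\xi(4)\xi(6)}{\xi(12)}&\frac{35}{3}&\\
4&E_{7(7)}&-60&0,\,42,\,60&\frac{16\pi^2\xi(4)\xi(6)\xi(9)}{\xi(18)}&\frac{4\pi\xi(3)\xi(6)}{\xi(12)}&\frac{35}{\pi}\\
3&E_{8(8)}&-198&0,\,120,\,180&\frac{16\pi^2\xi(6)\xi(10)\xi(15)}{\xi(30)}&\frac{4\pi\xi(5)\xi(10)}{\xi(20)}&\frac{2\pi\xi(6)}{\xi(12)}\\ \hline
\end{array}
$$
\caption{The eigenvalues $\mu_j$ of $-\Delta$ on $\Xi_j$, for $0\leq j\leq\min(d-4,2)$, and the ratios $\kappa_j=\langle\Theta^2\,\Xi_j\rangle/\langle\Xi_j^2\rangle$ of averages over $X$. Here $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$.\label{tab}}
\end{table}

\medskip
No $D^6\cR^4$ loop amplitude is used in (i) and (ii), apart from the Kaluza-Klein threshold which normalizes $\cG_d$. In $D=3$ even this is not needed, so the whole expansion \eqref{weak} follows from the $\cR^4$ coupling. The values \eqref{Bvalues} were first found by matching limits \cite{P15} and from poles of Eisenstein series \cite{BKdiv}. Here they are solvability conditions. In $D=10$, Green and Vanhove \cite{GV} extracted the three-loop term from a Rankin-Selberg integral of $\Theta^2$, and uniqueness under a growth condition was proved in \cite{GMV14}. Our method extends these ideas to the range $\lambda_d\leq0$, where $\lambda_d-\Delta$ is no longer positive definite and the low spectrum of $\Delta$ must be known.

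The paper is organized as follows. In Section \ref{sec_poisson} we construct the resolvent and prove uniqueness. In Section \ref{sec_weak} we compute its weak coupling expansion and the constants $\kappa_j$. In Section \ref{sec_exact} we complete the proof of (i)--(iii) and deduce \eqref{pioline}. Appendix \ref{app_gap} determines the low spectrum of $\Delta$, and Appendix \ref{app_KZ} identifies the two-loop term.

\section{The Poisson equation on moduli space\label{sec_poisson}}

\subsection{Conventions\label{sec_conv}}

We use the Bourbaki labelling of $E_{d+1}$, with simple roots $\alpha_i$ of norm $|\alpha_i|^2=2$, fundamental weights $\omega_i$ and Weyl vector $\varrho$. The Laplacian acts on $e^{\langle\chi+\varrho,H\rangle}$ by $\frac12(|\chi|^2-|\varrho|^2)$, where $H$ is the logarithm of the Iwasawa torus component. Let $\cE_i(s)$ be the maximal parabolic Eisenstein series with seed $e^{2s\langle\omega_i,H\rangle}$. Then
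\be
\Theta=4\pi\xi(3)\,\cE_1(\tfrac32)=4\pi\xi(d-2)\,\cE_{d+1}(\tfrac d2-1)\ .
\ee
A hat denotes the finite part at a pole. For $d\leq6$ we set
\be
\label{defG}
\cG_d=f_d\,\hat\cE_{d+1}(\tfrac d2+2)\ ,\qquad f_d=\frac{20\pi}{3}\xi(6)\,\xi(d+4)\ .
\ee

The vector and spinor Eisenstein series of the T-duality group are denoted by $\cE_V$, $\cE_S$, $\cE_C$, with $S$ attached to node 3 and $C$ to node 2. Their eigenvalues under $\Delta_{SO(d,d)}$ are $2s(s+1-d)$ for $V$ and $\frac d2s(s+1-d)$ for $S,C$. The one-loop $\cR^4$ coupling is $\theta_d=4\pi\xi(d-2)\cE_V(\frac d2-1)$. We shall use the following consequences of Langlands' formulae, see \cite[App.~A]{P15}.
\begin{itemize}
\item The series $\cE^\star_V(s)=\xi(2s)\xi(2s+2-d)\cE_V(s)$ is invariant under $s\to d-1-s$. Its residues at $s=d-1$ and $s=d/2$ are $\frac12\xi(d-1)$ and $\theta_d/8\pi$.
\item For $d=4,5$, the series $\xi(2s)\xi(2s-2)\cE_S(s)$ has residue $\frac12\xi(3)$ at $s=d-1$. For $d=5$ it has residue $\theta_5/8\pi$ at $s=3$.
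\end{itemize}

Let $N$ be the unipotent radical of the parabolic subgroup $P_1$, and $f_N$ the average of $f$ over $N(\IZ)\backslash N(\IR)$. The function $e^{\langle\omega,H\rangle}$ scales as $g^{-\langle\omega,\omega_1\rangle}$. On $N$-invariant functions,
\be
\label{lapN}
\Delta=\frac{8-d}{8}(g\pa_g)^2+\frac{d^2-d+4}{4}\,g\pa_g+\Delta_{SO(d,d)}\ ,
\ee
and the perturbative part of the $\cR^4$ coupling is
\be
\Theta_N=g^{p_d/2}\big(2\zeta(3)+g^2\theta_d\big)\ ,\qquad p_d=-\frac{24}{8-d}\ .
\ee

\subsection{Integrability}

Iterating the decompactification limit of $\Theta$ \cite{GMRV,P15} gives its constant term along the Borel subgroup. Every exponent in it is obtained from one of the three weights $\omega=3\omega_1,\,2\omega_2,\,(d-2)\omega_{d+1}$ by subtracting simple roots. On a Siegel set, $\Theta$ is therefore bounded by the sum of the three $e^{\langle\omega,H\rangle}$, up to a polynomial in $H$ \cite[I.4.1]{MW}. The measure is $e^{-2\langle\varrho,H\rangle}\de H$, so $\Theta\in L^p$ when $p\langle\omega,\omega_i\rangle<2\langle\varrho,\omega_i\rangle$ for these $\omega$ and all $i$. This gives
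\be
\label{Lp}
p<\frac83\ ,\quad 4\ ,\quad\frac92\ ,\quad\frac{29}{5}\qquad\mbox{for}\quad d=4,5,6,7\ .
\ee
In particular $\Theta^2\in\cL_d$.

The condition \eqref{bc} thus requires the solution to be about as integrable as its source, once the leading Kaluza-Klein threshold contained in $\cG_d$ is removed. It is consistent with the limits predicted in \cite{P15}. For instance, the largest remaining terms at large radius are $r^5$, $r^8$, $r^{12}\log r$ and $r^{22}$, while the measure is $\de r/r$ times $r^{-10}$, $r^{-16}$, $r^{-27}$ and $r^{-58}$.

\subsection{The resolvent\label{sec_res}}

The operator $e^{\tau\Delta}$ is convolution with the heat kernel of $G/K$. This kernel and its derivatives have Gaussian decay. Hence $e^{\tau\Delta}$ acts both on $L^p(X)$, where it is a contraction, and on functions on $G/K$ of exponential growth. It commutes with $\Delta$ and with averaging over $N$. Integrating $\pa_\tau e^{\tau(\Delta-z)}u$ over $\tau$ gives the following principle, on any of our symmetric spaces.

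\medskip\noindent
(H) {\it If $u$ and $f$ are $\cO(e^{A\,{\rm dist}})$, if $(z-\Delta)u=f$, and if $z$ exceeds a constant depending only on $A$, then $u=\int_0^\infty\de\tau\,e^{\tau(\Delta-z)}f$.}

\medskip
The spectral input is proved in Appendix \ref{app_gap}.

\medskip\noindent
(S) {\it For some $\eta_0>0$, the spectrum of $-\Delta$ on $L^2(X)$ below $-\lambda_d+\eta_0$ consists of the eigenvalues $\mu_j$ of Table \ref{tab}. They are simple, with eigenfunctions $\Xi_j$.}

\medskip
Let $\Pi$ be the orthogonal projector on the span of these $\Xi_j$. By \eqref{Lp}, it is bounded on $L^1$ for $d=4$ and on $L^{3/2}$ for $d=5$. On these spaces $e^{\tau\Delta}(1-\Pi)$ is uniformly bounded. Riesz-Thorin interpolation with (S) then gives
\be
\label{decay}
\big\|e^{\tau(\Delta-\lambda_d)}(1-\Pi)\big\|_{L^p\to L^p}\leq C\,e^{-\eta\tau}\ ,\qquad 0<\eta<10\ ,
\ee
where we take $1<p<\frac43$ for $d=4$, any $p<2$ close enough to 2 for $d=5$, and $p=2$ for $d=6,7$.

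We shift the eigenvalue by
\be
\eps(s)=2(s-3)(2s+1)\ ,
\ee
and define $F(s)=\int_0^\infty\de\tau\,e^{\tau(\Delta-\lambda_d-\eps)}\Theta^2$ for large $s$. With $\kappa_j=\langle\Theta^2\Xi_j\rangle/\langle\Xi_j^2\rangle$,
\be
\label{Fs}
F(s)=\int_0^\infty\de\tau\,e^{\tau(\Delta-\lambda_d-\eps)}(1-\Pi)\Theta^2
+\sum_j\frac{\kappa_j\,\Xi_j}{\eps+\lambda_d+\mu_j}\ .
\ee
By \eqref{decay}, this is meromorphic in the connected region $\Re s>\frac54$, $\Re\eps>-\eta$, which contains $s=3$. The integral converges in $L^p$. It also converges locally uniformly, since $e^{\Delta}$ maps $L^1$ to locally bounded functions.

Let $\hat F$ be the finite part of \eqref{Fs} at $\eps=0$. It belongs to $\cL_d$ and satisfies
\be
\label{Fhat}
(\Delta-\lambda_d)\hat F=-\Theta^2+\kappa_{d-4}\,\Xi_{d-4}\ ,
\ee
with no last term for $d=7$. It is smooth by elliptic regularity. The right-hand side of \eqref{main} is $\hat F+\cG_d$.

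\subsection{Uniqueness\label{sec_unique}}

Suppose that $u\in\cL_d$ and $(\Delta-\lambda_d)u=c\,\Xi_{d-4}$, with $c=0$ if $d=7$. Then
\be
e^{\tau(\Delta-\lambda_d)}u=u+c\,\tau\,\Xi_{d-4}\ .
\ee
Projecting on $\Xi_{d-4}$ gives $c=0$. Projecting on any other $\Xi_j$ shows that $u$ has no component along it, since $\mu_j\neq-\lambda_d$. Finally, applying $1-\Pi$ and letting $\tau\to\infty$ gives $(1-\Pi)u=0$ by \eqref{decay}. For $d=4$ this last step also uses the density of $L^p$ in $L^1$. Thus $u$ is a multiple of $\Xi_{d-4}$ for $d\leq6$, and $u=0$ for $d=7$.

Applied to the difference of two solutions, this proves the uniqueness of both $B_d$ and $\cE^{(d)}_{(0,1)}$ stated in (i).

\section{Weak coupling limit\label{sec_weak}}

\subsection{Instanton-anti-instanton pairs}

Let $n_i$ denote the coefficient of $\alpha_i$ in a root, and $N_2\subset N$ the subgroup with $n_1=2$. It is trivial for $d=4,5$, and has dimension 1 for $d=6$ and 14 for $d=7$. Parseval's identity gives
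\be
\label{parseval}
(\Theta^2)_N=(\Theta_N)^2+S_1+S_2\ .
\ee
The term $S_1$ is the sum of $|\Theta_Q|^2$ over the non-trivial characters $Q$ of $N$, and describes pairs of D-instantons. The term $S_2$ is the sum of $(|\Theta_\psi|^2)_N$ over the non-trivial characters $\psi$ of $N_2$, and describes pairs of NS5-brane instantons and their T-duals.

To compute them we view $\Theta$ as a function on $G(\IQ)\backslash G(\IA)$, where it lies in the minimal representation \cite{GMV11}. By \cite[Thm.~A]{GGKPS}, a non-trivial character $Q$ of the radical of a maximal parabolic $P_i$ contributes only if some $\gamma$ in the rational Levi subgroup moves it to a character $n$ supported on $\alpha_i$. In that case $\Theta_Q(h)=W_{i,n}(\gamma h)$, where $W_{i,n}$ is the Whittaker coefficient along the Borel subgroup.

We need the cases $(i,k)=(1,3)$ and, for $E_7$, $(i,k)=(7,4)$, where $\Theta=4\pi\xi(k)\cE_i(k/2)$. There $W_{i,n}$ is the Fourier coefficient of a single $SL(2)$ Eisenstein series (see \cite{FKP}, or the iterated decompactification limit):
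\be
|W_{i,n}|=8\pi\,e^{k\langle\omega_i,H\rangle}\,\Big(\frac{|n|}{y}\Big)^{\frac{k-1}{2}}\sigma_{1-k}(|n|)\,K_{\frac{k-1}{2}}(2\pi|n|y)\ ,\qquad y=e^{\langle\alpha_i,H\rangle}\ .
\ee
The Mellin transform of $K_\nu^2$ and Ramanujan's formula for $\sum\sigma_a(n)^2n^{-s}$ give
\be
\label{mellin}
\sum_{n\neq0}|W_{i,n}|^2=32\pi^2\int\frac{\de s}{2\pi\I}\,
\frac{\xi(2s-2)^2\,\xi(2s+k-3)\,\xi(2s-k-1)}{\xi(4s-4)}\,
e^{\langle2k\omega_i-(2s+k-3)\alpha_i,H\rangle}\ .
\ee
The contour is a vertical line $\Re s=\sigma_0>\frac{17}{2}$. Along it the integrand decays exponentially, and all sums and integrals below converge absolutely.

\subsubsection{D-instantons}

We take $i=1$ and sum \eqref{mellin} over $\gamma$. Since $-\alpha_1=\omega_3-2\omega_1$, the sum is the spinor Eisenstein series. Thus $S_1=\int\frac{\de s}{2\pi\I}\,\cC_1(s)$, with
\be
\label{C1}
\cC_1(s)=32\pi^2\,\frac{\xi(2s)\,\xi(2s-2)^2\,\xi(2s-4)}{\xi(4s-4)}\,g^{p_d+2s}\,\cE_S(s)\ .
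\ee

\subsubsection{NS5-brane instantons}

For $d=6$, $N_2$ is the root subgroup $U_\beta$ of the highest root $\beta$ of $E_7$. It lies in the abelian radical $N'$ of $P_7$. Let $V$ be the group spanned by the 16 roots with $n_1=1$, $n_7=0$. The minimal characters of $N'$ which restrict to a given $\psi_n$ on $U_\beta$ form one free orbit of $V(\IQ)$. Hence
\be
\Theta_{\psi_n}(h)=\sum_{x\in V(\IQ)}W_{7,n}(wxh)\ ,
\ee
where $w$ is the shortest element of the Weyl group of $E_6$ with $w\beta=\alpha_7$. The terms transform by distinct characters of $N\cap N'$, and $N=V\,(N\cap N')$. Therefore
\be
S_2=\int_{V(\IA)}\de x\sum_{n\neq0}|W_{7,n}(wxh)|^2\ .
\ee
After inserting \eqref{mellin}, this is the standard intertwining integral for the series $\cE_6(s+\frac12)$ of $E_6$. It multiplies the integrand by
\be
\frac{\xi(2s-7)\,\xi(2s-10)}{\xi(2s+1)\,\xi(2s-2)}
\ee
and turns the exponent into $(11-2s)\omega_1$.

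For $d=7$, a non-null character of $N_2$ belongs to the next-to-minimal orbit and does not contribute. A null character is conjugate to one supported on the highest root $\beta$ of $E_7\subset E_8$. To compute $\Theta_\psi$, we first integrate over the highest root of $E_8$. This leaves the constant term along $P_8$ and the abelian modes $\Theta_Q$. Integrating over the 12 roots with $n_1=2$, $n_8=1$ keeps only modes $Q$ which are fixed by $U_\beta$.

Such a mode is invariant under $U_\beta(\IA)$. Indeed, $W_{8,n}$ is invariant under the rational points of the stabilizer of its character in $E_7$, and under the adelic points of a maximal unipotent subgroup of this stabilizer. It is therefore invariant under the adelic points of every rational unipotent subgroup of the stabilizer. So only the constant term survives the integral against $\psi$, and $\Theta_\psi$ is $e^{3\langle\omega_8,H\rangle}$ times its $E_7$ counterpart. The exponent in $(|\Theta_\psi|^2)_N$ becomes $(11-2s)\omega_1+(2s-5)\omega_8$, and the sum over null lines gives $\cE_V(s-\frac52)$.

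Altogether $S_2=\int\frac{\de s}{2\pi\I}\,\cC_2(s)$, with
\be
\label{C2}
\cC_2(s)=32\pi^2\,\frac{\xi(2s-2)\,\xi(2s-7)}{\xi(4s-4)}\,g^{p_d+4s-10}\times
\begin{cases}
\xi(2s-5)\,\xi(2s-10)&d=6\ ,\\
\cE_V^\star(s-\frac52)&d=7\ .
\end{cases}
\ee
We set $\cC=\cC_1+\cC_2$, with $\cC_2=0$ for $d=4,5$.

\subsection{Perturbative contributions}

Using \eqref{lapN}, one finds that in every dimension
\be
\Delta\,\cC(s)=\big(\lambda_d+\eps(s)\big)\,\cC(s)\ .
\ee
Similarly, the functions $g^{p_d}$, $g^{p_d+2}\theta_d$ and $g^{p_d+4}$ have eigenvalues $\lambda_d-6$, $\lambda_d-12$ and $\lambda_d-(d+2)(5-d)$.

In Appendix \ref{app_KZ} we construct a genus-two modular integral $I_d(s)$, meromorphic for $\Re\eps>-10$. For large real $s$ it has exponential growth with a rate independent of $s$, and
\be
\label{Ieq}
\big(\eps+(d+2)(5-d)-\Delta_{SO(d,d)}\big)\,I_d(s)=\theta_d^2\ .
\ee
Near $s=3+\delta$ it behaves as
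\be
\label{Ipole}
I_d(s)=\cE^{(d,2)}_{(0,1)}+\cO(\delta)+\frac{k(\delta)}{\delta}\times
\begin{cases}
0&d=4,7\ ,\\ 1&d=5\ ,\\ \cE_V(4+\delta)&d=6\ ,
\end{cases}
\ee
where $k(\delta)$ is holomorphic and independent of the moduli.

We now apply (H) to \eqref{parseval}. For large $s$ this gives
\be
F(s)_N=g^{p_d}\left[\frac{4\zeta(3)^2}{\eps+6}+\frac{4\zeta(3)\,\theta_d}{\eps+12}\,g^2+I_d(s)\,g^4\right]
+\int_{\Re s'=\sigma_0}\frac{\de s'}{2\pi\I}\,\frac{\cC(s')}{\eps(s)-\eps(s')}\ .
\ee
Move the contour to $\Re s'=\sigma>s$. The only pole crossed is at $s'=s$. The shifted integral is holomorphic for $\frac54<\Re s<\sigma$ and is $\cO(g^{p_d+2\sigma})$, locally uniformly in the other variables. Since $\sigma$ is arbitrary, analytic continuation gives
\be
\label{FN}
F(s)_N=g^{p_d}\left[\frac{4\zeta(3)^2}{\eps+6}+\frac{4\zeta(3)\,\theta_d}{\eps+12}\,g^2+I_d(s)\,g^4\right]
+\frac{\cC(s)}{8s-10}+\cO(g^\infty)
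\ee
throughout the domain of \eqref{Fs}.

\subsection{Averages over moduli space}

The residue of \eqref{Fs} at $\eps=-\lambda_d-\mu_j$ is $\kappa_j\Xi_j$. Since $\de\eps/\de s=8s-10$, the last term in \eqref{FN} contributes the residue of $\cC$ in the variable $s$. To find $\kappa_j$ it suffices to compare one power of $g$ to which $I_d$ does not contribute. We use $\cC_1$ for $d=4,5$ and $\cC_2$ for $d=6,7$:
\be
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|l|l|}
\hline
d&j&s&\mbox{residue}&\mbox{term in }(\Xi_j)_N\\ \hline
4&0&3&16\pi^2\xi(2)\xi(3)\xi(4)/\xi(8)&1\\
5&0&4&16\pi^2\xi(3)\xi(4)\xi(6)/\xi(12)&1\\
5&1&3&4\pi\xi(2)\xi(4)\,g^{-2}\theta_5/\xi(8)&g^{-2}\theta_5\\
6&0&\frac{11}{2}&16\pi^2\xi(4)\xi(6)\xi(9)/\xi(18)&1\\
6&1&4&16\pi^2\xi(3)^2\xi(6)\,g^{-6}/\xi(12)&4\pi\xi(3)\,g^{-6}\\
6&2&3&16\pi^2\xi(2)\xi(4)\xi(5)\,g^{-10}/\xi(8)&\zeta(5)\,g^{-10}\\
7&0&\frac{17}{2}&16\pi^2\xi(6)\xi(10)\xi(15)/\xi(30)&1\\
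7&1&6&4\pi\xi(5)\xi(10)\,g^{-10}\theta_7/\xi(20)&g^{-10}\theta_7\\
7&2&4&16\pi^2\xi(6)\,g^{-18}\cE^\star_V(\frac92)/\xi(12)&8\pi g^{-18}\cE^\star_V(\frac92)\\ \hline
\end{array}
\ee
The ratios of the last two columns are the entries of Table \ref{tab}. We have used
\be
\xi(2)=\frac\pi6\ ,\quad\xi(3)=\frac{\zeta(3)}{2\pi}\ ,\quad\xi(4)=\frac{\pi^2}{90}\ ,\quad
\xi(5)=\frac{3\zeta(5)}{4\pi^2}\ ,\quad\xi(6)=\frac{2\pi^3}{945}\ ,\quad\xi(8)=\frac{\pi^4}{1575}\ .
\ee

\section{Non-perturbative $D^6\cR^4$ couplings in $3\leq D\leq6$\label{sec_exact}}

At $s=3$, the first two terms in \eqref{FN} are $\frac23\zeta(3)^2$ and $\frac13\zeta(3)\theta_d\,g^2$. The D-instanton pairs give a three-loop term $g^{p_d+6}\hat\cE_S(3)$ with coefficient
\be
\label{threeloop}
\frac{32\pi^2}{14}\,\frac{\xi(6)\,\xi(4)^2\,\xi(2)}{\xi(8)}=\frac{4\zeta(6)}{27}\ .
\ee
The remaining terms depend on the dimension.

\subsection{$D=3$}

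Here $F(s)$ is regular at $s=3$, and $\cE^{(7)}_{(0,1)}=-(\Delta+198)^{-1}\Theta^2$. The two-loop term is $I_7(3)=\cE^{(7,2)}_{(0,1)}$. The NS5-brane pairs contribute at one-loop order,
\be
\frac{\cC_2(3)}{14}=\frac{32\pi^2\,\xi(4)\,\xi(2)}{14\,\xi(8)}\,g^{-22}\,\cE_V^\star(\tfrac12)
=\frac{20\pi}{3}\,g^{-22}\,\cE_V^\star(\tfrac{11}{2})=f_7\,g^{-22}\,\cE_V(\tfrac{11}{2})\ .
\ee
This is the part of the genus-one amplitude which in $D\geq4$ comes from $\cG_d$. Statements (i)--(iii) are now proved for $d=7$.

\subsection{$D=4,5,6$}

\subsubsection{Anomalous terms}

The series $f_d\,\cE_{d+1}(\frac d2+2+\delta)$ has a simple pole $r_d\,\Xi_{d-4}/\delta$, with
\be
\label{rd}
r_4=\frac{5\zeta(3)}{3}\ ,\qquad r_5=\frac56\ ,\qquad r_6=\frac{5}{2\pi}\ .
\ee
For $d=4$ this is the spinor residue quoted in Section \ref{sec_conv}. For $d=5$, the functional equation $s\to6-s$ of $\xi(2s)\xi(2s-3)\cE_6(s)$ relates the residue to $\cE_1(\frac32)$. For $d=6$, one uses the invariance of $\xi(2s)\xi(2s-4)\xi(2s-8)\cE_7(s)$ under $s\to9-s$, along with the standard identity $\Xi_2=8\pi\xi(4)\xi(8)\cE_7(4)$.

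The eigenvalue of $\cE_{d+1}(s)$ is $\frac52s(s-4)$, $\frac83s(s-6)$ and $3s(s-9)$ for $d=4,5,6$. At $s=\frac d2+2$ it equals $\lambda_d$, with derivative $\lambda'_d=10,8,3$. Hence $(\Delta-\lambda_d)\cG_d=\lambda_d'\,r_d\,\Xi_{d-4}$. Together with \eqref{Fhat}, this shows that \eqref{main} solves \eqref{poisson} with $B_d=\kappa_{d-4}+\lambda'_d\,r_d$, that is,
\be
B_4=\langle\Theta^2\rangle+\frac{50\zeta(3)}{3}\ ,\qquad
B_5=\frac{\langle\Theta^3\rangle}{\langle\Theta^2\rangle}+\frac{20}{3}\ ,\qquad
B_6=\frac{\langle\Theta^2\,\Xi_2\rangle}{\langle\Xi_2^2\rangle}+\frac{15}{2\pi}\ .
\ee
Inserting the values in Table \ref{tab} gives \eqref{Bvalues}. With Section \ref{sec_unique}, this proves (i) and (ii).

\subsubsection{Analytic and non-analytic contributions}

The constant term of $f_d\,\cE_{d+1}(\frac d2+2+\delta)$ follows from \cite[App.~A]{P15}:
\be
\label{GN}
f_d\,g^{p_d+2-\frac{4\delta}{8-d}}\,\cE_V(\tfrac d2+2+\delta)
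+f_d\,\frac{\xi(4+2\delta)}{\xi(d+4+2\delta)}\,g^{p_d+6+m\delta}\,\cE_C(3+\delta)
+g^{p_d+4+(m+2)\delta}\,T_d\ .
\ee
Here $m=2(6-d)/(8-d)$. The last coefficient is $T_4=0$, $T_5=\tilde k(\delta)/\delta$ or $T_6=\tilde k(\delta)\cE_V(4-\delta)/\delta$, with $\tilde k$ holomorphic and independent of the moduli. Since $f_d\,\xi(4)/\xi(d+4)=4\zeta(6)/27$, the first two terms supply $\hat\cE_V$ and $\hat\cE_C$ in \eqref{weak}.

Table \ref{tab} and \eqref{rd} show that $\kappa_{d-4}=14\,r_d$. Since $\eps=14\delta+\cO(\delta^2)$, the expressions \eqref{FN} and \eqref{GN} have the same residue $r_d\,(\Xi_{d-4})_N$ at $\delta=0$. This has two consequences.

First, $k(0)=\tilde k(0)$. For $d=6$, the derivatives of $\cE_V(4\pm\delta)$ therefore cancel in the sum of the finite parts. The two-loop coefficient is thus $\cE^{(d,2)}_{(0,1)}$ in all cases, up to the scheme dependence allowed in (iii).

Second, each power $g^q$ in $(\Xi_{d-4})_N$ occurs once in each expression, in the form $g^{q+a\delta}/\delta$. Its finite part contains $a\,g^q\log g$. The slopes $a$ in \eqref{FN} and \eqref{GN} are $(2,m)$ at three loops, $(0,m+2)$ at two loops, and $(4,-2)$ at one loop for $d=6$, where $m=0$. Their sum is always $m+2$. The logarithms therefore combine into $A_d\,(\Xi_{d-4})_N\log g$, with
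\be
A_d=(m+2)\,r_d=5\zeta(3)\ ,\quad\frac{20}{9}\ ,\quad\frac5\pi\qquad\mbox{for}\quad d=4,5,6\ .
\ee
This completes the proof of (iii).

As a check, the residues of $I_5$ and $I_6$ found in this way are $\frac53\zeta(3)$ and $\frac{5}{2\pi}$ times the one-loop $D^4\cR^4$ coupling. Through \eqref{powers} below, they reproduce the coefficients of $\log\Lambda$ computed directly from the Kawazumi-Zhang invariant in \cite[(2.43)]{PR}.

\subsection{The genus-two formula in $D=6$}

For $d=4$, the symmetric space $G/K$ is the Narain moduli space of $T^5$, and $\Theta=\theta_5$. Moreover $\lambda_4=0$, and $(d+2)(5-d)$ vanishes at $d=5$. By \eqref{Ieq} and (H), $F(s)=I_5(s)$ for large $s$, hence for all $s$. Taking the finite part at $s=3$ shows that \eqref{main} equals \eqref{pioline} up to a constant. The proposal of \cite{P15} is therefore the unique solution of \eqref{poisson} and \eqref{bc}.

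Likewise, (H) expresses $I_4(s)$ as a heat kernel integral of $\theta_4^2$ for large $s$. Since $\theta_4$ is invariant under triality, so is $I_4(s)$. By continuation, $\cE^{(4,2)}_{(0,1)}=I_4(3)$ is invariant under triality as a function, and not only in its constant terms.

We have not computed the non-zero Fourier modes of \eqref{main}, nor its large radius limit. For $D\leq5$, the candidate of \cite{BKP} must coincide with \eqref{main}, up to the infrared scale, if it satisfies \eqref{poisson} and \eqref{bc}. We have not verified these two conditions for it. Doing so would carry over the instanton measures found there.

\appendix

\section{Small eigenvalues of the Laplacian\label{app_gap}}

Here we prove (S). For $d=4$ it is the spectral gap implied by Kazhdan's property (T), so let $d\geq5$. The spectrum of $-\Delta$ lies in the closure of the set of values $\mu=\frac12(|\varrho|^2-\langle\chi,\chi\rangle)$, where $\chi$ is the infinitesimal character of a spherical unitary representation of $G$.

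If $\chi$ is not real, the representation is unitarily induced from a proper Levi subgroup $L$ \cite[Thm.~16.10]{Knapp}. The same holds for the continuous spectrum. In both cases $|\Re\chi|\leq|\varrho_L|$. The largest values occur for $L=D_5,E_6,E_7$, so that
\be
\mu\geq24\ ,\quad\frac{243}{4}\ ,\quad\frac{841}{4}\qquad\mbox{for}\quad d=5,6,7\ .
\ee
These bounds exceed $-\lambda_d$. Below them there are finitely many eigenvalues \cite{Muller}, all with real $\chi$.

\subsection{Unitarity bounds}

Gaps in the spherical unitary dual have been studied by classification \cite{BCP} and by the Dirac inequality \cite{BCT,Ciubotaru}. We give a short direct derivation of the ones we need.

Let $\IH$ be the graded Hecke algebra. It is generated by the Weyl group $W$ and commuting vectors $\omega$, with $\omega s_\alpha-s_\alpha\,s_\alpha(\omega)=\langle\omega,\alpha\rangle$ for simple $\alpha$. The elements
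\be
\tilde\omega=\omega-\frac12\sum_{\gamma>0}\langle\omega,\gamma\rangle s_\gamma
\ee
are anti-Hermitian and transform as vectors under $W$ \cite{BCT}. Let $L(\chi)$ be the irreducible $\IH$-module with central character $\chi$ and a $W$-fixed vector $v$.

We use Barbasch's theorem on petite $K$-types \cite{Barbasch,BCP}. If the spherical representation of $G$ with real parameter $\chi$ is unitary, then $L(\chi)$ has an invariant Hermitian form which is positive on every `relevant' $W$-type. The relevant types include
\be
E_6:\ 1_p,6_p,20_p\ ;\qquad E_7:\ 1_a,7_a',27_a,56_a',21_b'\ ;\qquad E_8:\ 1_x,8_z,35_x,112_z,84_x,210_x\ .
\ee
These are the constituents of the spaces $\cH_k$ of traceless symmetric tensors of rank $k\leq d-3$.

Fix $1\leq k\leq d-3$. Let $p_a$ be a real orthonormal basis of $\cH_k$, and $\tilde p_a$ the corresponding symmetrized polynomials in the $\tilde\omega$. The element $\sum_a\tilde p_a^*\tilde p_a$ commutes with $W$. It therefore acts on $v$ by a $W$-invariant polynomial $q_k(\chi)$, and $q_k\geq0$ for unitary $\chi$. The leading term of $q_k$ is a positive multiple of $(-|\chi|^2)^k$. The second fundamental invariant of $W$ has degree $5,6,8$ for $E_6,E_7,E_8$, which is at least $2k$. The lower terms are thus polynomials in $|\chi|^2$ as well. So $q_k$ is a polynomial of degree $k$ in $\mu$, with positive leading coefficient.

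To find its zeros, let $\beta_0$ be the highest root and $L$ the Levi subgroup orthogonal to it. Induce the trivial module of $L$ with weight $\varrho_L+\nu\beta_0$. This module has $\mu=\frac14(h-1)^2-\nu^2$, where $h=12,18,30$ is the Coxeter number. It consists of functions on the set of roots, with $v=1$ and
\be
(\tilde\omega f)(\beta)=\nu\langle\omega,\beta\rangle f(\beta)+\frac12\sum_{\langle\gamma,\beta\rangle>0}\langle\omega,\gamma\rangle f(s_\gamma\beta)\ .
\ee
Take $\omega$ complex and null, and $f_j(\beta)=\langle\omega,\beta\rangle^j$. The sum runs over $\gamma=\beta$ and over $2h-4$ roots $\gamma=\frac12\beta+x$, with $x\perp\beta$ and $|x|^2=\frac32$.

Scale $\omega$ so that $\langle\omega,\beta\rangle=1$, and put $y=\langle\omega,x\rangle$. The part of $\omega$ orthogonal to $\beta$ then has square $-\frac12$. The odd moments of $y$ vanish. Invariance under the Weyl group of $L$ gives $\sum y^2=-3,-4,-6$ for $E_6,E_7,E_8$, and $\sum y^4=\frac32$ for $E_8$. Hence, for $j<d-3$,
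\be
\tilde\omega f_j=(\nu+\nu_j)f_{j+1}\ ,\qquad 2\nu_j=(-1)^j+\sum_x(\tfrac12+y)(\tfrac12-y)^j\ .
\ee
The values of $2\nu_j$ are $(11,7)$ for $E_6$, $(17,11,7)$ for $E_7$, and $(29,19,11,1)$ for $E_8$.

The powers $\omega^k$ of null vectors span $\cH_k$. So all $\tilde p_av$ vanish when $\nu=-\nu_j$ with $j<k$. This gives all $k$ zeros of $q_k$, and we conclude that
\be
\label{ineq}
\prod_{j<k}(\mu-\mu_j)\geq0\ ,\qquad
(\mu_j)=(0,18)\ ,\quad(0,42,60)\ ,\quad(0,120,180,210)\ .
\ee
Taking $k=1,\dots,d-3$ in turn shows that any eigenvalue up to the last entry of the list belongs to the list. In particular, $198$ is not in the spectrum for $E_8$.

\subsection{Multiplicity one}

The functions $\Xi_j$ in Table \ref{tab} are square integrable, by \eqref{Lp} and \cite{GMV11}. The eigenvalue $0$ is simple. It remains to show that $\mu_j$ is simple for $j=1,2$.

If $\mu=\mu_j$, then $q_{j+1}=0$, so positivity forces $\tilde p\,v=0$ for all $p\in\cH_{j+1}$. Consider the universal $\IH$-module generated by a $W$-fixed vector obeying these relations, with this value of $|\chi|^2$. Its associated graded space is a quotient of $\cH_0\oplus\dots\oplus\cH_j$, which has a single $W$-fixed line. The centre of $\IH$ acts on this line by a character, so $\chi$ is determined by $\mu_j$. Every eigenfunction $f$ thus generates the same representation of $G(\IR)$ as $\Xi_j$. This representation is minimal or next-to-minimal \cite{GMV11}.

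By \cite{GGKPS}, such an $f$ is determined by its Whittaker coefficients, and these are supported on at most two orthogonal simple roots. If $f\neq0$, it therefore has a non-zero constant term along a parabolic subgroup whose Levi factor is a torus times at most two copies of $SL(2)$. The $SL(2)$ spectral parameters of this constant term are real, because $\chi$ is real. Cusp forms for $SL(2,\IZ)$ have eigenvalue larger than $\frac14$, so they cannot occur. Hence the constant term of $f$ along the Borel subgroup is non-zero.

It follows that the eigenspace lies in the part of $L^2(X)$ generated by unramified Eisenstein series for the Borel subgroup. There each infinitesimal character occurs at most once \cite[Thm.~2]{KO} (see also \cite{DHO}). This proves (S).

\section{The genus-two modular integral\label{app_KZ}}

Here we construct $I_d(s)$ and prove \eqref{Ieq} and \eqref{Ipole}. Write $\Omega=\Omega_1+\I Y$, $\rho=\Omega_{11}$, $\rho_2=Y_{11}$ and $t=\det Y/\rho_2$. We use the measures and the fundamental domain $\cF_2$ of \cite{PR}, and set $\Gamma=\Gamma_{d,d,2}$ and $L=2\Delta_{Sp(4)}$. The known facts we need are \cite{DGPR,PR}
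\be
\label{known}
\big(\Delta_{SO(d,d)}+d(d-3)\big)\Gamma=L\,\Gamma\ ,\qquad(10-L)\,\varphi=\delta_{\rm sep}\ .
\ee
The measure $\delta_{\rm sep}$ is supported on the separating divisor. It is the sum of the terms $2\pi\det Y\,\delta^2(v(\Omega))$, where
\be
v(\Omega)=a\det\Omega+b_1\Omega_{11}+b_2\Omega_{12}+b_3\Omega_{22}+c\ ,\qquad b_2^2-4b_1b_3+4ac=1\ ,
\ee
over integer vectors $(a,b_i,c)$ up to sign. It satisfies
\be
\label{sepnorm}
\pi\int_{\cF_2}\de\mu_2\,\delta_{\rm sep}\,f=\pi^2\int_{\cF_1\times\cF_1}\de\mu_1\,\de\mu_1\,f\big|_{\Omega_{12}=0}\ .
\ee

For $\Re\eps>-10$, define
\be
\varphi_s=\int_0^\infty\de\tau\,e^{\tau(L-10-\eps)}\,\delta_{\rm sep}\ .
\ee
This is an automorphic Green function of the kind studied in \cite{Bruinier,OT}. It is holomorphic in $s$ with values in $L^1(\cF_2)$. Since $\varphi$ is integrable, \eqref{known} gives $\varphi_3=\varphi$.

\subsection{Constant terms}

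We first average $\delta_{\rm sep}$ over $\Omega_1$. The terms with $a=0$ give a measure homogeneous of degree one in $Y$. For $a\neq0$ one has $v=a\det(\Omega+M)+\frac{1}{4a}$ with $M$ real. Summing over integer translates unfolds the average to all real $\Omega_1$. The result is $SL(2,\IR)$-invariant, so it depends only on $\det Y$. It vanishes for $\det Y>\frac14$, because $|\det\Omega|\geq\det Y$.

The heat kernel preserves both classes of functions. On the second, $L$ has constant coefficients in $\log\det Y$, and beyond the support of the source the resolvent is the decaying homogeneous solution. The average of $\varphi_s$ over $\Omega_1$ is therefore
\be
\label{siegel}
(\mbox{degree one in }Y)+b(s)\,(\det Y)^{2-s}\qquad\mbox{for}\quad\det Y>\tfrac14\ .
\ee

Next we average over the Heisenberg group of the cusp $t\to\infty$. The pair $(a,b_3)$ is invariant under this group, and is a doublet under the $SL(2,\IZ)$ acting on $\rho$. The terms with $a=b_3=0$ give $2\pi t$. The others are $SL(2,\IZ)$ images of terms with $a=0$, $b_3\neq0$. These average to a measure in $(t,\rho_2)$ which is homogeneous of degree one. It is supported where
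\be
\frac{t}{\rho_2}=\frac{1}{4b_3^2}-\Big(\frac{Y_{12}}{\rho_2}+\frac{b_2}{2b_3}\Big)^2\leq\frac14\ .
\ee
Beyond this support, its resolvent is a multiple of $t^{2-s}\rho_2^{s-1}$. Summing over images and using $Lt=-2t$, we find that the average of $\varphi_s$ is
\be
\label{klingen}
\frac{2\pi t}{12+\eps}+a(s)\,t^{2-s}E_{s-1}(\rho)\qquad\mbox{for}\quad\rho\in\cF_1\ ,\quad t>\tfrac14\rho_2\ .
\ee
Here $E_{s-1}$ is the $SL(2,\IZ)$ Eisenstein series, which converges since $\Re s>2$.

\subsection{Renormalization}

Call a function $u_\Lambda=u(t/\Lambda,\rho_2/\Lambda)$ on $\cF_2$ a {\it shell} if it is bounded, is supported in $c\leq t/\Lambda\leq1/c$, and is independent of $\rho_2$ for $\rho_2<c\Lambda$, for some $c>0$. We claim that for any shell
\be
\label{powers}
\pi\int_{\cF_2}\de\mu_2\,u_\Lambda\,\Gamma\,\varphi_s=k_1\Lambda^{d-2}+k_2\Lambda^{\frac d2-1}+k_3\Lambda^{\frac d2-s}+k_4\Lambda^{d+1-2s}+\cO(e^{-c'\Lambda})\ ,
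\ee
where $k_1$ and $k_4$ are independent of the moduli, $k_2\propto\theta_d$, and $k_3\propto\cE_V(s+\frac d2-2)$.

To see this, split the integral at $\rho_2=c\Lambda$. In each part we may drop exponentially small terms in $\Gamma$, since $\varphi_s\in L^1$. For $\rho_2>c\Lambda$ we have $\Gamma\simeq(\det Y)^{d/2}$. Only \eqref{siegel} contributes, and scaling gives the powers $\Lambda^{d-2}$ and $\Lambda^{d+1-2s}$.

For $\rho_2<c\Lambda$ we have $\Gamma\simeq t^{d/2}\Gamma_{d,d,1}(\rho)$, and only \eqref{klingen} contributes. The integral over $t$ gives $\Lambda^{d/2-1}$ and $\Lambda^{d/2-s}$. These multiply the truncated integrals over $\rho$ of $\Gamma_{d,d,1}$ and $\Gamma_{d,d,1}E_{s-1}$. The renormalized values of the latter are proportional to $\theta_d$ and $\cE_V(s+\frac d2-2)$ \cite{AFP}. Their dependence on the cut-off $c\Lambda$ contributes to $k_1$ and $k_4$. This proves \eqref{powers}. The $k_i$ are holomorphic in $s$, except for poles in $k_3$ and $k_4$ at $s=\frac d2+1$. These cancel each other and leave a term $\Lambda^{-1}\log\Lambda$.

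Choose a smooth function $w$, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$, and set
\be
w_\Lambda=w(t/\Lambda)\,w(8\det Y/\Lambda^2)\ ,\qquad J(\Lambda,s)=\pi\int_{\cF_2}\de\mu_2\,w_\Lambda\,\Gamma\,\varphi_s\ .
\ee
For large $\Lambda$, $w_\Lambda$ is a smooth modular invariant function of compact support, and $\Lambda\pa_\Lambda w_\Lambda$ is a shell. Integrating \eqref{powers} shows that $J$ is a constant, plus the same four powers of $\Lambda$, plus an exponentially small term. We define $I_d(s)$ to be this constant.

The function $I_d(s)$ is meromorphic. Its poles arise where an exponent vanishes, with singular parts $k_3/(s-\frac d2)$ and $k_4/(2s-d-1)$. At $s=3$ this happens only for $d=6$ and $d=5$, respectively. After removing the singular part, the value at $s=3$ is the $\Lambda$-independent term in $J(\Lambda,3)$.

The prescription of \cite{PR} uses the sharp cut-off $t\leq\Lambda$ instead. The difference between the two cut-offs is a shell. By \eqref{powers}, it leaves the $\Lambda$-independent term unchanged for $d=4,7$. It shifts that term by a constant for $d=5$, and by a multiple of $\cE_V(4)$ for $d=6$. This proves \eqref{Ipole}.

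\subsection{Differential equation}

Take $s$ large and real. Since $(d+2)(5-d)=10-d(d-3)$, equation \eqref{known} and an integration by parts give
\be
\big(\eps+(d+2)(5-d)-\Delta_{SO(d,d)}\big)J=\pi\int_{\cF_2}\de\mu_2\,\delta_{\rm sep}\,w_\Lambda\Gamma
+\pi\int_{\cF_2}\de\mu_2\,\varphi_s\,[L,w_\Lambda]\Gamma\ .
\ee
Up to exponentially small terms, $[L,w_\Lambda]\Gamma$ is a shell times $\Gamma$. The second integral therefore has no $\Lambda$-independent term. In the first, $\Gamma$ factorizes on the divisor. By \eqref{sepnorm} it equals $\theta_d^2$, plus multiples of $\Lambda^{d/2-1}$ and $\Lambda^{d-2}$, plus an exponentially small term. Comparing constant terms gives \eqref{Ieq}.

Finally, let $R\geq2$ be a matrix norm of the Narain moduli. The errors above come from the non-zero lattice vectors in $\Gamma$. They are bounded by $C_s(\Lambda R)^A\exp(-\Lambda/R^A)$, with $A$ independent of $s$. Increasing $A$ if necessary, we also have $|J|\leq C_s(\Lambda R)^A$, $|k_2|\leq C_sR^A$ and $|k_3|\leq C_sR^{As}$. Evaluating the expansion of $J$ at $\Lambda=R^{2A}$ gives $|I_d(s)|\leq C'_sR^{A'}$, with $A'$ independent of $s$. This is the growth bound needed to apply (H).

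\begin{thebibliography}{99}

\bibitem{GG} M.~B. Green and M.~Gutperle, {\it Effects of D-instantons}, hep-th/9701093.

\bibitem{GRV} M.~B. Green, J.~G. Russo and P.~Vanhove, {\it Automorphic properties of low energy string amplitudes in various dimensions}, arXiv:1001.2535.

\bibitem{P10} B.~Pioline, {\it $R^4$ couplings and automorphic unipotent representations}, arXiv:1001.3647.

\bibitem{GMRV} M.~B. Green, S.~D. Miller, J.~G. Russo and P.~Vanhove, {\it Eisenstein series for higher-rank groups and string theory amplitudes}, arXiv:1004.0163.

\bibitem{GV} M.~B. Green and P.~Vanhove, {\it Duality and higher derivative terms in M theory}, hep-th/0510027.

\bibitem{P15} B.~Pioline, {\it $D^6\cR^4$ amplitudes in various dimensions}, arXiv:1502.03377.

\bibitem{DG} E.~D'Hoker and M.~B. Green, {\it Zhang-Kawazumi invariants and superstring amplitudes}, arXiv:1308.4597.

\bibitem{DGPR} E.~D'Hoker, M.~B. Green, B.~Pioline and R.~Russo, {\it Matching the $D^6R^4$ interaction at two-loops}, arXiv:1405.6226.

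\bibitem{PR} B.~Pioline and R.~Russo, {\it Infrared divergences and harmonic anomalies in the two-loop superstring effective action}, arXiv:1510.02409.

\bibitem{BKP} G.~Bossard, A.~Kleinschmidt and B.~Pioline, {\it 1/8-BPS couplings and exceptional automorphic functions}, arXiv:2001.05562.

\bibitem{BV} G.~Bossard and V.~Verschinin, {\it The two $\nabla^6R^4$ type invariants and their higher order generalisation}, arXiv:1503.04230.

\bibitem{BKloops} G.~Bossard and A.~Kleinschmidt, {\it Loops in exceptional field theory}, arXiv:1510.07859.

\bibitem{BKdiv} G.~Bossard and A.~Kleinschmidt, {\it Supergravity divergences, supersymmetry and automorphic forms}, arXiv:1506.00657.

\bibitem{GMV14} M.~B. Green, S.~D. Miller and P.~Vanhove, {\it $SL(2,\IZ)$-invariance and D-instanton contributions to the $D^6R^4$ interaction}, arXiv:1404.2192.

\bibitem{MW} C.~Moeglin and J.-L. Waldspurger, {\it Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.

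\bibitem{GMV11} M.~B. Green, S.~D. Miller and P.~Vanhove, {\it Small representations, string instantons, and Fourier modes of Eisenstein series}, with an appendix by D.~Ciubotaru and P.~Trapa, arXiv:1111.2983.

\bibitem{GGKPS} D.~Gourevitch, H.~Gustafsson, A.~Kleinschmidt, D.~Persson and S.~Sahi, {\it Fourier coefficients of minimal and next-to-minimal automorphic representations of simply-laced groups}, arXiv:1908.08296.

\bibitem{FKP} P.~Fleig, A.~Kleinschmidt and D.~Persson, {\it Fourier expansions of Kac-Moody Eisenstein series and degenerate Whittaker vectors}, arXiv:1312.3643.

\bibitem{Knapp} A.~W. Knapp, {\it Representation theory of semisimple groups}, Princeton University Press, 1986.

\bibitem{Muller} W.~M\"uller, {\it The trace class conjecture in the theory of automorphic forms}, Ann. of Math. {\bf 130} (1989) 473.

\bibitem{BCP} D.~Barbasch, D.~Ciubotaru and A.~Pantano, {\it Unitarizable minimal principal series of reductive groups}, arXiv:0804.1937.

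\bibitem{BCT} D.~Barbasch, D.~Ciubotaru and P.~Trapa, {\it Dirac cohomology for graded affine Hecke algebras}, arXiv:1006.3822.

\bibitem{Ciubotaru} D.~Ciubotaru, {\it Weyl groups, the Dirac inequality, and isolated unitary unramified representations}, arXiv:2011.03100.

\bibitem{Barbasch} D.~Barbasch, {\it Relevant and petite K-types for split groups}, in {\it Functional Analysis VIII}, Aarhus, 2004.

\bibitem{KO} D.~Kazhdan and A.~Okounkov, {\it On the unramified Eisenstein spectrum}, arXiv:2203.03486.

\bibitem{DHO} M.~De~Martino, V.~Heiermann and E.~Opdam, {\it On the unramified spherical automorphic spectrum}, arXiv:1512.08566.

\bibitem{Bruinier} J.~H. Bruinier, {\it Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors}, Lecture Notes in Mathematics 1780, Springer, 2002.

\bibitem{OT} T.~Oda and M.~Tsuzuki, {\it Automorphic Green functions associated with the secondary spherical functions}, Publ. RIMS {\bf 39} (2003) 451.

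\bibitem{AFP} C.~Angelantonj, I.~Florakis and B.~Pioline, {\it A new look at one-loop integrals in string theory}, arXiv:1110.5318.

\end{thebibliography}

\end{document}
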